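\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Ein}{Ein}

\title{Exit time moments of planar Brownian motion\\ are largest for the Koebe domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, up to rotation, the Koebe domain is the unique maximizer of the $p$th moment of the Brownian exit time among simply connected planar domains of conformal radius one. This holds for every $0<p<\frac14$, that is, for every positive order at which the Koebe domain has a finite moment. The statement was conjectured by Markowsky in 2011 in response to a 1979 question of Davis. The same conclusion holds for the expected logarithm of the exit time and, more generally, for every nonconstant function $\Phi$ with finite expectation such that $t\Phi'(t)$ is a Bernstein function. The proof applies circular rearrangement to the Green functions of $m^2-\Delta$ and combines the resulting inequalities over different values of $m$.
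\end{abstract}

\noindent\textbf{Keywords:} Circular symmetrization; conformal radius; exit time; Koebe function; planar Brownian motion; univalent function.

\smallskip
\noindent\textbf{AMS MSC 2020:} Primary 60J65, 30C75; Secondary 30C55, 60E15.

\section{Introduction and main results}

The use of Brownian exit times to measure the size of a conformal map was proposed by Davis \cite{Davis} in 1979. Let $(W_t:t\geq0)$ be planar Brownian motion starting at $0$, and let $T_D$ be its first exit time from a domain $D\subset\CC$. Write $\mathcal S$ for the class of univalent functions $f$ on the unit disk $\DD$ with $f(0)=0$ and $f'(0)=1$. In many classical extremal problems the smallest member of $\mathcal S$ is the identity and the largest is the \emph{Koebe function} $k(z)=z/(1-z)^2$. Davis asked in what sense this is reflected in the law of $T_{f(\DD)}$.

For the identity, an answer in terms of moments was given by McConnell \cite{McConnell}, who showed that $\E[T_\DD^p]\leq\E[T_{f(\DD)}^p]$ for all $f\in\mathcal S$ and $p>0$. At the other extreme, Burkholder's results \cite{Burkholder} show that $\E[T_{k(\DD)}^p]$ is finite exactly when $p<\frac14$. Markowsky \cite[Sections 1 and 2 of the arXiv version]{Markowsky} conjectured that
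\begin{equation}\label{eq:conjecture}
\E\big[T_{f(\DD)}^p\big]<\E\big[T_{k(\DD)}^p\big],\qquad 0<p<\tfrac14,
\end{equation}
whenever $f\in\mathcal S$ is not a rotation of $k$. Baernstein's theorem on integral means \cite{Baernstein} gives the analogous inequality for the modulus of the exit \emph{place}, but Burkholder's inequalities transfer it to the exit time only up to a constant factor.

Three other extremal properties of the Koebe domain $k(\DD)$ are known in this setting. Markowsky \cite{Markowsky} showed that $k$ maximizes the first moment of $T_{f(r\DD)}$ for each $r<1$. Betsakos, Boudabra and Markowsky \cite{BBM} proved that a slit plane has the stochastically largest exit time when the distance to the boundary is prescribed instead of $f'(0)$. Very recently, Boudabra \cite{Boudabra} proved that $\PP(T_{f(\DD)}>t)/\PP(T_{k(\DD)}>t)$ converges as $t\to\infty$ to the square root of the Hayman index of $f$, so that the Koebe domain has the larger survival probability beyond a time which depends on $f$. The order is reversed at small times, and none of these results implies \eqref{eq:conjecture}.

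In this paper we prove \eqref{eq:conjecture}. From now on, $D\neq\CC$ is a simply connected domain containing $0$. We let $d$ be the distance from $0$ to $\partial D$, and we let $\varrho=|f'(0)|$ be the \emph{conformal radius} of $D$, where $f$ maps $\DD$ conformally onto $D$ and fixes $0$. For $\rho>0$, define the slit plane
\[
\Omega_\rho:=\CC\setminus(-\infty,-\rho].
\]
Its conformal radius is $4\rho$, and $k(\DD)=\Omega_{1/4}$. Koebe's one-quarter theorem \cite[Chapter 2]{Duren} says that $\varrho\leq4d$, with equality only if $D$ is a rotation of $\Omega_d$ about the origin. The case $\varrho=1$ of our first theorem contains \eqref{eq:conjecture}; see Section \ref{sec:moments} for the proof.

\begin{theorem}\label{thm:moments}
Let $D$ have conformal radius $\varrho$, and let $\gamma$ be Euler's constant. Then for every $0<p<\frac14$,
\[
\E\big[T_D^p\big]\leq\frac{\Gamma(\frac12-2p)}{\sqrt\pi\,\Gamma(1-p)}\left(\frac{\varrho^2}{8}\right)^p
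\qquad\text{and}\qquad
\E[\log T_D]\leq\gamma+\log(2\varrho^2).
\]
In each case, equality holds if and only if $D$ is a rotation of $\Omega_{\varrho/4}$.
\end{theorem}

Powers and the logarithm belong to a larger family of functions with the same extremal domain. Recall that a \emph{Bernstein function} \cite{SSV} is a function on $(0,\infty)$ of the form
\begin{equation}\label{eq:Bernstein}
t\mapsto\alpha+\beta t+\int_{(0,\infty)}(1-e^{-\lambda t})\,\Pi(\mathrm d\lambda),
\end{equation}
where $\alpha,\beta\geq0$ and $\Pi$ is a positive measure which integrates $1\wedge\lambda$. The next result is proven in Section \ref{sec:general}.

\begin{theorem}\label{thm:general}
Let $\Phi:(0,\infty)\to\mathbb R$ be such that $t\mapsto t\Phi'(t)$ is a Bernstein function. If $D$ has conformal radius $\varrho$, then
\[
\E[\Phi(T_D)]\leq\E\big[\Phi(T_{\Omega_{\varrho/4}})\big].
\]
If $\Phi$ is nonconstant and the right-hand side is finite, then equality holds only when $D$ is a rotation of $\Omega_{\varrho/4}$.
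\end{theorem}

\subsection*{An inequality for the Laplace transform}

The exit time of the slit plane has an explicit law. We use it in the form given by Panzo \cite[Theorems 3 and 6]{Panzo}; see also \cite{BMR}. For $m\geq0$ and $p<\frac14$,
\begin{equation}\label{eq:slit_law}
\E\big[e^{-m^2T_{\Omega_\rho}/2}\big]=\erfc\big(\sqrt{m\rho}\big),\qquad
\E\big[T_{\Omega_\rho}^p\big]=\frac{\Gamma(\frac12-2p)}{\sqrt\pi\,\Gamma(1-p)}(2\rho^2)^p,
\end{equation}
where $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-u^2}\dd u$ and $\erfc=1-\erf$. The comparison in \cite{BBM} implies that $\E[e^{-m^2T_D/2}]\geq\erfc(\sqrt{md})$. Theorems \ref{thm:moments} and \ref{thm:general} are deduced from the following result, which bounds the deficit in this inequality from below by the deficit in Koebe's theorem. Its proof is in Section \ref{sec:Laplace}.

\begin{theorem}\label{thm:Laplace}
For every $M>0$,
\begin{equation}\label{eq:Laplace}
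\int_0^M\Big(\E\big[e^{-m^2T_D/2}\big]-\erfc\big(\sqrt{md}\big)\Big)\frac{\mathrm dm}{m}\geq\erf\big(\sqrt{Md}\big)\log\frac{4d}{\varrho}.
\end{equation}
Unless $D$ is a rotation of $\Omega_d$, the difference of the two sides is positive for all $M>0$ and stays bounded away from $0$ as $M\to\infty$. Furthermore, for $0<p<\frac14$,
\begin{equation}\label{eq:refined}
\E\big[T_D^p\big]\leq\Big(1-2p\log\frac{4d}{\varrho}\Big)\,\E\big[T_{\Omega_d}^p\big].
\end{equation}
\end{theorem}

Baernstein's method works because the conformal radius can be read off from the pole of the Green function. The Laplace transform of $T_D$ is governed instead by the Green function of $m^2-\Delta$, whose pole determines the conformal radius only as $m\to0$. We therefore follow the regular part of this Green function as $m$ varies. Its derivative is a squared $L^2$ norm, which rearrangement preserves. To control that norm at one value of $m$, we use the rearrangement inequalities at all smaller values, with weights found in Proposition \ref{prop:mixture}.

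\begin{remark}
Some averaging over time is necessary: there is no $t>0$ for which $k$ maximizes $\PP(T_{f(\DD)}>t)$ over $\mathcal S$. Indeed, for $R>1$ the Pick function $f(z)=R\,k^{-1}(k(z)/R)$ belongs to $\mathcal S$ and maps $\DD$ onto $\Omega_\rho\cap R\DD$, where $4\rho=(1+\rho/R)^2$. Hence $\rho\geq\frac14+\frac1{8R}$. Since $T_{\Omega_1}$ has a positive continuous density \cite[Theorem 5]{Panzo}, scaling gives $c=c(t)>0$ such that
\[
\PP(T_{f(\DD)}>t)\geq\PP(T_{k(\DD)}>t)+\frac cR-\PP\Big(\max_{s\leq t}|W_s|\geq R\Big).
\]
The last probability is $o(1/R)$ as $R\to\infty$.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:rearrangement} recalls circular rearrangement and proves the comparison lemma that we need. Section \ref{sec:preliminaries} collects facts about Green functions and gives explicit formulas in the slit plane. Theorems \ref{thm:Laplace}, \ref{thm:general}, and \ref{thm:moments} are proven, in that order, in Section \ref{sec:proofs}. Section \ref{sec:open} lists what remains open.


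\section{Circular rearrangement}\label{sec:rearrangement}

We write $z=re^{i\theta}$ with $|\theta|\leq\pi$, and we abbreviate
\[
\Sigma:=(-\infty,-1],\qquad\Omega:=\Omega_1=\CC\setminus\Sigma,\qquad L_m:=m^2-\Delta.
\]
An integral with no indicated domain or measure is taken over $\CC$ with respect to area. A function \emph{decays exponentially} if it is $O(e^{-c|z|})$ as $z\to\infty$ for some $c>0$. We also fix a smooth radial function $\chi$ which equals $1$ near $0$ and is supported in $\{|z|<\frac12\}$.

\subsection{Definition and basic properties}

\begin{definition}
Let $u$ be a bounded measurable real function on a circle centered at $0$. Its \textbf{circular rearrangement} $u^\#$ is the function on that circle which has the same distribution as $u$, is even in $\theta$, and is nonincreasing in $|\theta|$. A function on $\CC$ or $\CC\setminus\{0\}$ is rearranged on each circle separately, and it is called \textbf{symmetric decreasing} if $u^\#=u$.
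\end{definition}

Rearrangement commutes with the addition of a radial function. It preserves continuity on each circle and is a contraction in the supremum norm, so it also preserves continuity on $\CC$ or on $\CC\setminus\{0\}$. A general reference is \cite{Baernstein_book}. We need two classical facts about bounded functions $u,v$ on the circle. They are usually stated for nonnegative functions, and the general case follows by adding constants.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:attained} There is a function $\tilde v$ with the same distribution as $v$ such that $\int u\tilde v\dd\theta=\int u^\#v^\#\dd\theta$; see \cite[Chapter 2, Section 2]{BS}.
\item\label{R:Riesz} If $\psi$ is bounded and nondecreasing on $[-1,1]$, then
\[
\iint u(\theta)v(\theta')\psi\big(\cos(\theta-\theta')\big)\dd\theta\dd\theta'\leq\iint u^\#(\theta)v^\#(\theta')\psi\big(\cos(\theta-\theta')\big)\dd\theta\dd\theta';
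\]
see Baernstein and Taylor \cite{BT}.
\end{enumerate}

\subsection{A comparison lemma}

\begin{definition}\label{def:test}
A \textbf{positive test function} is a continuous $F:\CC\setminus\{0\}\to[0,\infty)$ which vanishes on $\Sigma$ and has the following properties for some $\kappa\geq0$:
\begin{enumerate}[label=(\roman*)]
\item $F(z)=O(|z|)$ as $z\to\infty$, and $F(z)+\kappa\log|z|$ has a finite limit as $z\to0$;
\item $-\Delta F=2\pi\kappa\,\delta_0+\varphi$ as distributions on $\Omega$, where $\varphi$ is a function satisfying $|\varphi(z)|\leq C(1+|z|+|\log|z||)$.
\end{enumerate}
A \textbf{test function} is a difference of two positive test functions.
\end{definition}

A test function $F$ determines $\kappa\in\mathbb R$ and $\varphi$ linearly. If $h$ is continuous on $\CC$ and decays exponentially, we put
\begin{equation}\label{eq:pairing}
\langle h,L_mF\rangle:=2\pi\kappa\,h(0)+\int h\,(m^2F+\varphi).
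\end{equation}
The following lemma is a weak form of Baernstein's theorem on the subharmonicity of the star function \cite{Baernstein}. Deriving such comparisons from a rearrangement inequality for the heat kernel is a known technique; compare \cite{ALT}. We give the details because our test functions are singular and change sign.

\begin{lemma}\label{lem:comparison}
Let $m>0$. For $i=1,2$, let $u_i$ be continuous on $\CC$, and let $f_i$ be square integrable and continuous on $\CC\setminus\{0\}$. Suppose that these four functions decay exponentially and that
\[
L_mu_i=f_i-\nu_i\quad\text{as distributions on }\CC,
\]
where $\nu_1$ and $\nu_2$ are positive measures carried by $\{|z|\geq1\}$ and $\Sigma$, respectively. Suppose also that $u_1^\#=u_2=0$ on $\Sigma$. Then every symmetric decreasing test function $F$ satisfies
\begin{equation}\label{eq:comparison}
\langle u_2-u_1^\#,L_mF\rangle\geq\int(f_2-f_1^\#)F.
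\end{equation}
\end{lemma}

\begin{proof}
Testing the equation for $u_i$ against translates of a fixed bump function shows that the $\nu_i$-measure of the unit disk centered at $z$ decays exponentially in $z$.

We next describe the Laplacian on all of $\CC$ of a positive test function $F$. Near a point of $\Sigma$ the function $\varphi$ is bounded, so $F+C|z|^2$ is subharmonic off $\Sigma$ when $C$ is large. It also has the sub-mean value property at points of $\Sigma$, because $F\geq0$ vanishes there. It is therefore subharmonic, and $-\Delta F=2\pi\kappa\,\delta_0+\varphi-\nu$ on $\CC$ for a positive measure $\nu$ on $\Sigma$. Testing against bump functions shows that $\nu$ gives mass $O(|z|)$ to the unit disk centered at $z$. Thus, for every test function, $L_mF$ is a signed Radon measure on $\CC$ whose variation has this growth, and \eqref{eq:pairing} equals $\int h\dd(L_mF)$ whenever $h$ vanishes on $\Sigma$.

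Now let $F$ be as in the statement, and write $F=F_0+F_1$ with $F_1=-\kappa\chi\log|z|$. The function $F_1$ is radial, square integrable, and supported away from $\nu_1$. Mollifying $u_1$ to justify the middle equality, we get
\[
\int u_1^\#\dd(L_mF_1)=\int u_1\dd(L_mF_1)=\int f_1F_1=\int f_1^\#F_1.
\]
Likewise, $\int u_2\dd(L_mF_1)=\int f_2F_1$. So $F_1$ contributes equally to the two sides of \eqref{eq:comparison}, and it remains to treat $F_0$. This function is continuous on $\CC$, is symmetric decreasing, and vanishes on $\Sigma$. Its minimum on the circle through $z$ is $\underline F(z):=F_0(-|z|)$. Note that $\underline F$ is continuous and vanishes for $|z|\geq1$.

Let $P_t$ be convolution with $(4\pi t)^{-1}e^{-m^2t-|z|^2/(4t)}$. Every tempered distribution $u$ satisfies $u-P_tu=\int_0^tP_s(L_mu)\dd s$. In particular,
\begin{equation}\label{eq:Duhamel}
u_1=P_tu_1+\int_0^t(P_sf_1-P_s\nu_1)\dd s\quad\text{almost everywhere}.
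\end{equation}
Fix $r>0$. By \ref{R:attained}, there is a function $\tilde F$ on the circle $|z|=r$, distributed like $F_0$, with $\int u_1\tilde F\dd\theta=\int u_1^\#F_0\dd\theta$. Multiply \eqref{eq:Duhamel} by $\tilde F$ and integrate over the circle. The kernel of $P_s$ between $re^{i\theta}$ and $r'e^{i\theta'}$ is an increasing function of $\cos(\theta-\theta')$, so \ref{R:Riesz} applies for each $r'$. Using also $\tilde F\geq\underline F$, we obtain for almost every $r$ that
\[
\int u_1^\#F_0\dd\theta\leq\int F_0\,P_t(u_1^\#)\dd\theta+\int_0^t\!\!\int\big(F_0\,P_s(f_1^\#)-\underline F\,P_s\nu_1\big)\dd\theta\dd s.
\]
We integrate this against $r\dd r$, and use the symmetry of $P_s$ together with the identity $F_0-P_tF_0=\int_0^tP_s(L_mF_0)\dd s$. The result is
\[
\int_0^t\left(\int P_s(u_1^\#)\dd(L_mF_0)\right)\mathrm ds\leq\int_0^t\left(\int f_1^\#\,P_sF_0-\int P_s\underline F\dd\nu_1\right)\mathrm ds.
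\]
For $s\leq1$ we have $|P_s(u_1^\#)|\leq Ce^{-c|z|}$, $|P_sF_0|\leq C(1+|z|)$, and $|P_s\underline F|\leq C$. Dividing by $t$ and letting $t\to0$, dominated convergence gives
\[
\int u_1^\#\dd(L_mF_0)\leq\int f_1^\#F_0-\int\underline F\dd\nu_1=\int f_1^\#F_0.
\]
The same computation for $u_2$, with no rearrangement, gives the equality
\[
\int u_2\dd(L_mF_0)=\int f_2F_0-\int F_0\dd\nu_2=\int f_2F_0.
\]
Subtracting the last two displays proves \eqref{eq:comparison}.
\end{proof}


\section{Probabilistic preliminaries}\label{sec:preliminaries}

Throughout this section we assume that $d=1$.

\subsection{Green functions}\label{sec:Green}

Let $p^D_t(z,w)$ be the transition density of Brownian motion killed on leaving $D$, extended by zero. Its standard properties can be found in \cite[Chapter 2]{CZ}. For $m\geq0$, define
\[
G_m(z):=\pi\int_0^\infty e^{-m^2t/2}p_t^D(0,z)\dd t,\qquad V_m(z):=\pi\int_0^\infty e^{-m^2t/2}p_t^\Omega(0,z)\dd t.
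\]
Everything said about $G_m$ below applies to $V_m$ by taking $D=\Omega$. The function $G_0$ is the classical Green function. It tends to $0$ at each point of $\partial D$, and $G_0(z)+\log|z|$ is harmonic in $D$ with value $\log\varrho$ at $0$.

Let $m>0$. For the free heat kernel, the integral defining $G_m$ equals the Bessel function $K_0(m|z|)$, which satisfies $L_mK_0(m|\cdot|)=2\pi\delta_0$. By the strong Markov property,
\[
G_m(z)=K_0(m|z|)-\E\big[e^{-m^2T_D/2}K_0(m|z-W_{T_D}|)\big]
\]
for $z\in D\setminus\{0\}$ and for almost every $z\notin D$. Therefore, as distributions on $\CC$,
\begin{equation}\label{eq:Green_equation}
L_mG_m=2\pi\delta_0-\mu_m,\qquad\mu_m:=2\pi\,\E\big[e^{-m^2T_D/2};\,W_{T_D}\in\cdot\,\big].
\end{equation}
The measure $\mu_m$ is carried by $\partial D\subset\{|z|\geq1\}$, and both $\mu_m$ and $G_m$ are nonincreasing in $m$. Since $0\leq G_m\leq\min\{G_0,K_0(m|\cdot|)\}$, the function $G_m$ is continuous on $\CC\setminus\{0\}$ and decays exponentially. Moreover, $G_m-K_0(m|\cdot|)$ extends continuously to $0$. Tonelli's theorem, symmetry, and the semigroup property give
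\begin{equation}\label{eq:norms}
m^2\!\int G_m=2\pi\Big(1-\E\big[e^{-m^2T_D/2}\big]\Big),\qquad\int G_m^2=\pi^2\!\int_0^\infty te^{-m^2t/2}p_t^D(0,0)\dd t.
\end{equation}

We measure the difference between $D$ and $\Omega$ by
\begin{equation}\label{eq:deficits}
h_m:=V_m-G_m^\#,\qquad\eta(m):=h_m(0)=\lim_{z\to0}\big(V_m(z)-G_m(z)\big).
\end{equation}
The radial singularities cancel, so $h_m$ is continuous on $\CC$, and it decays exponentially.

\begin{lemma}\label{lem:eta}
The function $\eta$ is continuously differentiable on $(0,\infty)$, with
\[
\eta'(m)=-\frac m\pi\int(V_m^2-G_m^2)\qquad\text{and}\qquad\lim_{m\to0}\eta(m)=\log\frac4\varrho.
\]
\end{lemma}

\begin{proof}
If $p_t$ is the free heat kernel, then $p_t(0,z)-p_t^D(0,z)=\E[p_{t-T_D}(W_{T_D},z);T_D<t]$. For $|z|\leq\frac12$, this is continuous in $z$ and bounded uniformly in $t$, and the same is true for $\Omega$. Hence
\[
\eta(m)=\pi\int_0^\infty e^{-m^2t/2}\big(p_t^\Omega(0,0)-p_t^D(0,0)\big)\dd t,
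\]
where the difference in parentheses is bounded. Differentiating and using \eqref{eq:norms} gives the formula for $\eta'$.

The function $V_m-G_m$ solves $L_mu=0$ in $\DD$, so its mean over the circle $|z|=\frac12$ is $I_0(m/2)\eta(m)$, where $I_0$ is the modified Bessel function with $I_0(0)=1$. As $m\to0$, monotone convergence shows that this mean tends to the mean of the harmonic function $V_0-G_0$, which is $\log4-\log\varrho$.
\end{proof}

\subsection{Explicit formulas in the slit plane}\label{sec:slit}

We use the parabolic coordinates
\[
\sqrt{z+1}=a+ib\quad(a\geq0),\qquad\ell:=|z+1|=a^2+b^2,\qquad y:=\operatorname{Im}z=2ab.
\]
Thus $\Sigma=\{a=0\}$, the upper half-plane is $\{a,b>0\}$, and $r^2+4a^2=(1+\ell)^2$. Differentiation along circles centered at the origin gives
\begin{equation}\label{eq:angular}
-\partial_\theta a=\frac{b(1+\ell)}{2\ell},\qquad-\partial_\theta y=1-a^2+b^2.
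\end{equation}
For $m>0$, define
\begin{align}
w_m(z)&:=1-2\sqrt{\frac m\pi}\int_a^\infty\exp\Big(-ms^2-\frac{my^2}{4s^2}\Big)\dd s,\label{eq:w}\\
U_m(z)&:=\int_0^{2a}e^{-m\sqrt{r^2+t^2}}\dd t.\nonumber
\end{align}
Formula \eqref{eq:w} and formula \eqref{eq:V} below are versions, at imaginary frequency, of the classical solutions for diffraction by a half-plane \cite{Sommerfeld,Macdonald}. We verify them directly.

\begin{lemma}\label{lem:formulas}
For $m>0$ and $z\neq0$, we have
\begin{equation}\label{eq:V}
V_m(z)=\int_0^{2a}\frac{e^{-m\sqrt{r^2+t^2}}}{\sqrt{r^2+t^2}}\dd t
\end{equation}
and
\begin{equation}\label{eq:w_bound}
0\leq w_m(z)\leq\min\big\{1,\ m|y|+2a\sqrt{m/\pi}\big\}.
\end{equation}
The functions $w_m$, $V_m$, and $U_m$ are positive test functions, and on $\Omega$ they satisfy
\[
L_mw_m=m^2,\qquad L_mV_m=2\pi\delta_0,\qquad L_mU_m=2mV_m.
\]
\end{lemma}

\begin{proof}
The substitution $s=\operatorname{Re}\sqrt{z+1+t}$ shows that, for $z\in\Omega$,
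\[
1-w_m(z)=\sqrt{\frac m\pi}\int_0^\infty e^{-m|z+1+t|}\operatorname{Re}\big[(z+1+t)^{-1/2}\big]\dd t.
\]
In polar coordinates one checks that $e^{-m|\zeta|}\operatorname{Re}[\zeta^{-1/2}]$ is annihilated by $L_m$ off $(-\infty,0]$. Hence $L_mw_m=m^2$ on $\Omega$. The integral in \eqref{eq:w}, when extended over $(0,\infty)$, has the standard value $\frac12\sqrt{\pi/m}\,e^{-m|y|}$. Consequently,
\[
w_m(z)=1-e^{-m|y|}+2\sqrt{\frac m\pi}\int_0^a\exp\Big(-ms^2-\frac{my^2}{4s^2}\Big)\dd s.
\]
Together with \eqref{eq:w}, this proves \eqref{eq:w_bound} and shows that $w_m$ is continuous on $\CC$ and vanishes on $\Sigma$.

The Green function of $\Omega$ is $g:=V_0=\log|(a+ib+1)/(a+ib-1)|$. It satisfies $r\sinh g=2a$ and $r\cosh g=1+\ell$. Substituting $t=r\sinh s$, we see that the right-hand side of \eqref{eq:V} equals
\[
\widetilde V:=\int_0^gH(r,s)\dd s,\qquad H(r,s):=e^{-mr\cosh s}.
\]
We have $H_{rr}+r^{-1}H_r-m^2H=r^{-2}H_{ss}$ and $H_s(r,0)=0$. Since $g$ is harmonic on $\Omega\setminus\{0\}$, it follows that on this set, with $H$ and its derivatives evaluated at $(r,g)$,
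\begin{align*}
(\Delta-m^2)\widetilde V&=r^{-2}H_s+2H_r\,\partial_rg+H_s|\nabla g|^2\\
&=-\frac{mH}{r\sinh g}\big(|\nabla(r\cosh g)|^2-1\big).
\end{align*}
This vanishes because $|\nabla\ell|=1$. The integral in \eqref{eq:V}, when extended over $(0,\infty)$, equals $K_0(mr)$. Hence $\widetilde V-V_m$ is bounded near $0$, where $a$ is close to $1$, and its singularity there is removable. This difference also tends to $0$ on $\Sigma$ and at infinity, so it vanishes by the maximum principle.

Finally, \eqref{eq:V} shows that $U_m=-\partial_mV_m$. Differentiating $L_mV_m=2\pi\delta_0$ in $m$ gives the equation for $U_m$. The function $U_m$ is bounded and continuous on $\CC$ and vanishes on $\Sigma$. The conditions of Definition \ref{def:test} now hold, with $\kappa=1$ for $V_m$ and $\kappa=0$ for $w_m$ and $U_m$.
\end{proof}

The angular derivatives of these three functions blow up at the tip of the slit. We will work with two combinations for which the singularity cancels, namely
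\[
A_m:=w_m-\sqrt{\frac m\pi}\,e^mV_m,\qquad B_m:=e^m(U_m-V_m).
\]
Both are test functions that are even in $\theta$. On $\Omega$ they satisfy
\begin{equation}\label{eq:AB_equations}
L_mA_m=m^2-2\pi\sqrt{\frac m\pi}\,e^m\delta_0,\qquad L_mB_m=2me^mV_m-2\pi e^m\delta_0.
\end{equation}

\begin{lemma}\label{lem:angular}
In the upper half-plane,
\[
-\partial_\theta B_m=b\,e^{-m\ell}\qquad\text{and}\qquad-\partial_\theta A_m\geq\sqrt{\frac m\pi}\;b\,\phi_m(\ell),
\]
where
\[
\phi_m(\ell):=\int_0^1(3\tau^2+2m)\,e^{-m\ell/\tau^2}\dd\tau.
\]
In particular, $A_m$ is symmetric decreasing.
\end{lemma}

\begin{proof}
From \eqref{eq:angular}, \eqref{eq:V}, and $\sqrt{r^2+4a^2}=1+\ell$, we get
\[
-\partial_\theta V_m=\frac b\ell\,e^{-m(1+\ell)},\qquad-\partial_\theta U_m=\frac{b(1+\ell)}\ell\,e^{-m(1+\ell)}.
\]
This gives the formula for $B_m$. Put $N(\tau):=a^2\tau^{-2}+b^2\tau^2$. Differentiating \eqref{eq:w} with the help of \eqref{eq:angular} and then substituting $s=a/\tau$ gives
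\[
-\partial_\theta w_m=\sqrt{\frac m\pi}\;b\left(\frac{1+\ell}\ell\,e^{-m\ell}+2m(1-a^2+b^2)\int_0^1e^{-mN(\tau)}\dd\tau\right).
\]
Therefore
\begin{equation}\label{eq:A_derivative}
-\partial_\theta A_m=\sqrt{\frac m\pi}\;b\left(e^{-m\ell}+2m(1-a^2+b^2)\int_0^1e^{-mN(\tau)}\dd\tau\right).
\end{equation}
Integrating the derivative of $\tau^3e^{-mN(\tau)}$ over $(0,1)$ shows that
\[
e^{-m\ell}=\int_0^1\big(3\tau^2+2ma^2-2mb^2\tau^4\big)e^{-mN(\tau)}\dd\tau.
\]
So the expression in large parentheses in \eqref{eq:A_derivative} equals
\[
\int_0^1\big(3\tau^2+2m+2mb^2(1-\tau^4)\big)e^{-mN(\tau)}\dd\tau.
\]
This is at least $\phi_m(\ell)$, because $N(\tau)\leq\ell/\tau^2$ for $0<\tau\leq1$.
\end{proof}

\subsection{A symmetric decreasing mixture}\label{sec:mixture}

We now dominate the angular derivative of $B_m$ by a mixture of the angular derivatives of $A_n$ with $n<m$. The weights are built from the positive function
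\begin{equation}\label{eq:q}
q(m):=2\sqrt{\frac m\pi}\int_0^1e^{-m/\tau^2}\dd\tau=2\sqrt{\frac m\pi}\,e^{-m}-2m\erfc\big(\sqrt m\big),
\end{equation}
where the second expression follows by integration by parts. Since $q(m)\sim2\sqrt{m/\pi}$ as $m\to0$, we may define
\[
Q(m):=\exp\left(\int_0^m\frac{2\erfc(\sqrt n)}{q(n)}\dd n\right).
\]
Differentiating \eqref{eq:q} gives $q'(m)=e^{-m}/\sqrt{\pi m}-2\erfc(\sqrt m)$, and hence
\begin{equation}\label{eq:qQ}
(qQ)'=\frac{e^{-m}}{\sqrt{\pi m}}\,Q,\qquad(m\,qQ)'=\Big(q+\sqrt{\frac m\pi}\,e^{-m}\Big)Q.
\end{equation}

\begin{proposition}\label{prop:mixture}
For every $m>0$,
\[
F_m:=\int_0^mA_n\,Q(n)\frac{\mathrm dn}n-q(m)Q(m)e^mB_m
\]
is a symmetric decreasing test function.
\end{proposition}

\begin{proof}
For $0<n\leq m$, Lemma \ref{lem:formulas} gives $0\leq w_n\leq C\sqrt n\,(1+|z|)$ with $C=C(m)$, and $|\Delta w_n|\leq n^2$ on $\Omega$. We also have $V_m\leq V_n\leq V_0$ and $-\Delta V_n=2\pi\delta_0-n^2V_n$ on $\Omega$. By dominated convergence and Fubini's theorem, the integrals of $w_n$ and of $\sqrt{n/\pi}\,e^nV_n$ against $Q(n)\dd n/n$ over $(0,m)$ are positive test functions. Thus $F_m$ is a test function. The same bounds show that the pairing \eqref{eq:pairing} can be taken under the integral sign.

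Now consider
\[
\Psi(\ell):=\int_0^m\phi_n(\ell)\,\frac{Q(n)}{\sqrt{\pi n}}\dd n,\qquad\ell>0.
\]
Integrating the derivatives of $\tau^3e^{-n/\tau^2}$ and $\tau e^{-n/\tau^2}$ over $(0,1)$, we find that $\phi_n(1)=e^{-n}$ and
\[
-\phi_n'(1)=n\int_0^1\Big(3+\frac{2n}{\tau^2}\Big)e^{-n/\tau^2}\dd\tau=ne^{-n}+\sqrt{\pi n}\,q(n).
\]
Comparison with \eqref{eq:qQ} yields
\[
\Psi(1)=q(m)Q(m),\qquad\Psi'(1)=-m\,q(m)Q(m).
\]
The function $\Psi$ is a positive mixture of exponentials, so $\log\Psi$ is convex and lies above its tangent at $\ell=1$. In other words,
\[
\Psi(\ell)\geq q(m)Q(m)e^m\,e^{-m\ell},\qquad\ell>0.
\]
For $0<\theta_1<\theta_2<\pi$, Lemma \ref{lem:angular} and Tonelli's theorem now give
\[
F_m(re^{i\theta_1})-F_m(re^{i\theta_2})\geq\int_{\theta_1}^{\theta_2}b\,\big(\Psi(\ell)-q(m)Q(m)e^m\,e^{-m\ell}\big)\dd\theta\geq0.
\]
Since $F_m$ is continuous and even in $\theta$, it is symmetric decreasing.
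\end{proof}


\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:Laplace}}\label{sec:Laplace}

By Brownian scaling we may take $d=1$ in proving \eqref{eq:Laplace}. Every circle $|z|=r\geq1$ then meets the complement of $D$, since otherwise simple connectivity would force $D$ to contain the closed unit disk. Consequently,
\begin{equation}\label{eq:vanishing}
u^\#=0\text{ on }\Sigma\quad\text{if $u\geq0$ is continuous on $\CC\setminus\{0\}$ and vanishes off $D$.}
\end{equation}
Recall $h_m$ and $\eta$ from \eqref{eq:deficits}, and define
\[
J(m):=\E\big[e^{-m^2T_D/2}\big]-\erfc\big(\sqrt m\big),\qquad S(m):=J(m)-\sqrt{\frac m\pi}\,e^m\eta(m).
\]
Rearrangement preserves integrals, so \eqref{eq:slit_law} and \eqref{eq:norms} give $m^2\int h_m=2\pi J(m)$. By \eqref{eq:AB_equations}, this means that
\begin{equation}\label{eq:S}
\langle h_m,L_mA_m\rangle=2\pi S(m).
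\end{equation}
We apply Lemma \ref{lem:comparison} twice, once to a Green function and once to a difference of two Green functions.

\begin{lemma}\label{lem:two}
Let $0<n<m$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\langle h_m,L_mF\rangle\geq0$ for every symmetric decreasing test function $F$;
\item $\langle h_m,L_mA_n\rangle\leq2\pi S(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \emph{(i)}, take $u_1=G_m-\chi K_0(m|\cdot|)$ and $u_2=V_m-\chi K_0(m|\cdot|)$. By \eqref{eq:Green_equation} and \eqref{eq:vanishing}, the hypotheses of Lemma \ref{lem:comparison} hold with
\[
f_1=f_2=2\pi\delta_0-L_m\big(\chi K_0(m|\cdot|)\big),
\]
which is a smooth radial function of compact support. Here $u_2-u_1^\#=h_m$ and $f_2-f_1^\#=0$, so \emph{(i)} follows.

For \emph{(ii)}, take $u_1=G_n-G_m$ and $u_2=V_n-V_m$. These functions are nonnegative and continuous on $\CC$, and $u_1^\#=u_2=0$ on $\Sigma$ by \eqref{eq:vanishing}. From \eqref{eq:Green_equation},
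\[
L_nu_1=(m^2-n^2)G_m-(\mu_n-\mu_m),
\]
where $\mu_n-\mu_m$ is a positive measure on $\partial D$. The corresponding identity holds for $u_2$. Lemma \ref{lem:comparison}, with $n$ in place of $m$ and with $F=A_n$, gives
\[
\langle u_2-u_1^\#,L_nA_n\rangle\geq(m^2-n^2)\int h_mA_n.
\]
By \eqref{eq:AB_equations}, the pairing $\langle h,L_nA_n\rangle$ depends on $h$ only through $\int h$ and $h(0)$. These two numbers are the same for $u_2-u_1^\#$ as for $h_n-h_m$. Hence
\[
\langle h_n,L_nA_n\rangle\geq\langle h_m,L_nA_n\rangle+(m^2-n^2)\int h_mA_n=\langle h_m,L_mA_n\rangle,
\]
and \emph{(ii)} follows from \eqref{eq:S}.
\end{proof}

Taking $F=A_m$ in Lemma \ref{lem:two}\emph{(i)} shows that $S\geq0$. The function $S$ is continuous on $(0,\infty)$. Moreover, $S(m)=O(\sqrt m)$ as $m\to0$, because $J(m)\leq\erf(\sqrt m)$ and $\eta$ is bounded near $0$. We can therefore define
\[
Z(m):=\frac1{Q(m)}\int_0^mS(n)Q(n)\frac{\mathrm dn}n,\qquad Y(m):=e^{2m}\eta(m).
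\]
Both functions are continuously differentiable on $(0,\infty)$. We have $Z\geq0$ and $Z(0+)=0$, while $Y(0+)=\log(4/\varrho)$ by Lemma \ref{lem:eta}.

Next, apply Lemma \ref{lem:two}\emph{(i)} to the function $F_m$ from Proposition \ref{prop:mixture}, and then use Lemma \ref{lem:two}\emph{(ii)} under the integral sign. This gives
\begin{equation}\label{eq:B_bound}
q(m)e^m\langle h_m,L_mB_m\rangle\leq\frac1{Q(m)}\int_0^m\langle h_m,L_mA_n\rangle\,Q(n)\frac{\mathrm dn}n\leq2\pi Z(m).
\end{equation}
The left-hand side can be computed exactly. Since $\int(G_m^\#)^2=\int G_m^2$, Lemma \ref{lem:eta} shows that
\[
2m\int h_mV_m=m\int h_m^2+m\int(V_m^2-G_m^2)=m\int h_m^2-\pi\eta'(m).
\]
Together with \eqref{eq:AB_equations}, this yields
\[
e^m\langle h_m,L_mB_m\rangle=me^{2m}\int h_m^2-\pi Y'(m).
\]
Thus \eqref{eq:B_bound} becomes the differential inequality
\begin{equation}\label{eq:differential}
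\frac{2Z(m)}{q(m)}\geq-Y'(m)+\frac{me^{2m}}\pi\int h_m^2.
\end{equation}

By the definitions of $S$, $Z$, and $Q$,
\[
\frac{J(m)}m=Z'(m)+\erfc\big(\sqrt m\big)\frac{2Z(m)}{q(m)}+\frac{e^{-m}}{\sqrt{\pi m}}\,Y(m).
\]
Fix $M>0$, and put $j(m):=\erf(\sqrt M)-\erf(\sqrt m)$ for $0\leq m\leq M$. Then $0\leq j(m)\leq\erfc(\sqrt m)$ and $j'(m)=-e^{-m}/\sqrt{\pi m}$. Since $Z\geq0$, replacing $\erfc(\sqrt m)$ by $j(m)$ can only decrease the right-hand side of the last display. Using \eqref{eq:differential}, we arrive at
\[
\frac{J(m)}m\geq Z'(m)-(jY)'(m)+j(m)\,\frac{me^{2m}}\pi\int h_m^2.
\]
Integrating over $(0,M)$ and discarding the term $Z(M)\geq0$ gives
\[
\int_0^MJ(m)\frac{\mathrm dm}m\geq\erf\big(\sqrt M\big)\log\frac4\varrho+\mathcal R(M),
\]
where
\[
\mathcal R(M):=\frac1\pi\int_0^M\Big(\erf\big(\sqrt M\big)-\erf\big(\sqrt m\big)\Big)\,me^{2m}\left(\int h_m^2\right)\mathrm dm.
\]
The remainder $\mathcal R$ is nonnegative and nondecreasing, which proves \eqref{eq:Laplace}. If $D$ is not a rotation of $\Omega$, then $\varrho<4$. Lemma \ref{lem:eta} then gives $h_m(0)>0$ for all small $m$, and so $\mathcal R(M)>0$ for every $M>0$. This proves the assertion about the difference of the two sides.

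It remains to deduce \eqref{eq:refined}, and we now allow any $d>0$. Let $\Ein(x):=\int_0^x(1-e^{-s})\,\mathrm ds/s$. For a random variable $T\geq0$ and $\lambda=M^2/2$, Tonelli's theorem gives
\begin{equation}\label{eq:Ein}
\E[\Ein(\lambda T)]=2\int_0^M\Big(1-\E\big[e^{-m^2T/2}\big]\Big)\frac{\mathrm dm}m.
\end{equation}
In view of \eqref{eq:slit_law}, what we have proven can be restated as
\begin{equation}\label{eq:Ein_form}
\E[\Ein(\lambda T_D)]+2\log\frac{4d}\varrho\;\E\big[1-e^{-\lambda T_{\Omega_d}}\big]+\varepsilon(\lambda)=\E[\Ein(\lambda T_{\Omega_d})],
\end{equation}
where $\varepsilon(\lambda)\geq0$ is twice the difference of the two sides of \eqref{eq:Laplace}. The measure $\Pi_p(\mathrm d\lambda)=p^2\lambda^{-p-1}\dd\lambda/\Gamma(1-p)$ satisfies $\int(1-e^{-\lambda t})\,\Pi_p(\mathrm d\lambda)=pt^p$, and therefore $\int\Ein(\lambda t)\,\Pi_p(\mathrm d\lambda)=t^p$. Integrating \eqref{eq:Ein_form} against $\Pi_p$ gives \eqref{eq:refined}.
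\hfill\qed

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:general}

Rotations do not change the law of the exit time, so we may assume that $D$ is not a rotation of $\Omega_{\varrho/4}$. Then $\varrho<4d$. By Theorem \ref{thm:Laplace}, the function $\varepsilon$ in \eqref{eq:Ein_form} is positive and $\liminf_{\lambda\to\infty}\varepsilon(\lambda)>0$.

Let $\lambda=M^2/2$. From \eqref{eq:slit_law} and \eqref{eq:Ein}, we get
\begin{align*}
\E[\Ein(\lambda T_{\Omega_d})]-\E[\Ein(\lambda T_{\Omega_{\varrho/4}})]&=2\int_{M\varrho/4}^{Md}\erf\big(\sqrt s\big)\frac{\mathrm ds}s\\
&\leq2\log\frac{4d}\varrho\;\E\big[1-e^{-\lambda T_{\Omega_d}}\big].
\end{align*}
Define $\Phi_\lambda(t):=\Ein(\lambda t)-\Ein(\lambda)=\int_1^t(1-e^{-\lambda s})\,\mathrm ds/s$. Combining the last display with \eqref{eq:Ein_form} gives
\begin{equation}\label{eq:extreme}
\E[\Phi_\lambda(T_D)]+\varepsilon(\lambda)\leq\E[\Phi_\lambda(T_{\Omega_{\varrho/4}})],\qquad\lambda>0.
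\end{equation}

Each of the two exit times in \eqref{eq:extreme} is at least the exit time of the disk $\{|z|<\varrho/4\}$, so the negative part of its logarithm is integrable. As $\lambda\to\infty$, the positive and negative parts of $\Phi_\lambda(t)$ increase to those of $\log t$. Monotone convergence and \eqref{eq:slit_law} therefore give
\begin{equation}\label{eq:log}
\E[\log T_D]<\E[\log T_{\Omega_{\varrho/4}}]<\infty.
\end{equation}

Now suppose that $t\Phi'(t)$ is the function \eqref{eq:Bernstein}. Then
\[
\Phi(t)-\Phi(1)=\alpha\log t+\beta(t-1)+\int_{(0,\infty)}\Phi_\lambda(t)\,\Pi(\mathrm d\lambda).
\]
All terms on the right are nonnegative for $t\geq1$ and nonpositive for $t\leq1$. Since $t\Phi'(t)$ is nondecreasing, we also have $\Phi(1)-\Phi(t)\leq\Phi'(1)\log(1/t)$ for $t\leq1$. Hence both expectations in the theorem exist in $(-\infty,\infty]$, and Tonelli's theorem lets us compute them term by term. There is nothing to prove if $\E[\Phi(T_{\Omega_{\varrho/4}})]=\infty$. Otherwise $\beta=0$, because $T_{\Omega_{\varrho/4}}$ has infinite mean. The inequality now follows from \eqref{eq:extreme} and \eqref{eq:log}. It is strict unless $\alpha=0$ and $\Pi=0$, in which case $\Phi$ is constant.
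\hfill\qed

\subsection{Proof of Theorem \ref{thm:moments}}\label{sec:moments}

The functions $t\mapsto pt^p$ and $t\mapsto1$ are Bernstein functions, so Theorem \ref{thm:general} applies to $\Phi(t)=t^p$ and to $\Phi(t)=\log t$. By \eqref{eq:slit_law},
\[
\E\big[T_{\Omega_{\varrho/4}}^p\big]=\frac{\Gamma(\frac12-2p)}{\sqrt\pi\,\Gamma(1-p)}\left(\frac{\varrho^2}8\right)^p,\qquad p<\tfrac14.
\]
We differentiate at $p=0$, using $\Gamma'(1)=-\gamma$ and $\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma-2\log2$, to obtain
\[
\E[\log T_{\Omega_{\varrho/4}}]=\gamma+\log(2\varrho^2).
\]
These quantities are finite, so Theorem \ref{thm:general} gives both inequalities along with their equality cases.
\hfill\qed


\section{Future directions}\label{sec:open}

Our argument leaves two natural questions unanswered.

\begin{enumerate}

\item \textbf{Images of smaller disks}\\
Along with \eqref{eq:conjecture}, Markowsky \cite{Markowsky} conjectured that $k$ maximizes $\E[T_{f(r\DD)}^p]$ over $\mathcal S$ for all $0<r<1$ and $p>0$, and he proved this for $p=1$. We have not addressed this version of the problem. Our proof depends on the formulas of Section \ref{sec:slit}, and we know of no counterpart to them for $k(r\DD)$.

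\item \textbf{Convex functions of $\log T_D$}\\
For each $\Phi$ in Theorem \ref{thm:general}, the function $x\mapsto\Phi(e^x)$ is nondecreasing and convex. Does this weaker condition already imply the inequality? A positive answer would be the exact analogue for exit times of Baernstein's theorem on integral means.

\end{enumerate}


\end{document}
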